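# A short proof of Anderson's vector cryptomorphism for matroids over tracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson proved that strong matroids over a tract are cryptomorphic to vector sets. Her proof uses the Baker–Bowler duality theorem and the theory of the underlying matroid. We prove the full theorem in three lemmas, directly from the definitions. The main point is that the echelon forms of $\mathcal C^\perp$ are the negative conjugate transposes of those of $\mathcal C$. The proof uses no Grassmann–Plücker functions, no minors and no result of matroid theory. The duality theorem is obtained along the way.

## 1. Definitions and statement

The definitions are those of [A] and [BB].

**Tracts.** A *tract* is a set $F=G\cup\{0\}$, where $G$ is an abelian group, together with a set $N\subseteq\mathbb N[G]$ of *null* sums. We require that $0\in N$, that $1\notin N$, that $gN=N$ for $g\in G$, and that $1+\eta\in N$ for exactly one $\eta\in G$. We identify $0\in F$ with the empty sum and write $-a=\eta a$. All sums are formal, and terms are never cancelled. Multiplying $1+\eta$ by $\eta^{-1}$ shows that $\eta^2=1$. The axioms also give the following fact, which we use without comment:
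$$a-b\in N\iff a=b\qquad(a,b\in F).$$
The tract carries an automorphism $a\mapsto a^c$ with $c^2=\mathrm{id}$. It preserves $N$, and hence fixes $\eta$.

Let $E$ be a nonempty finite set. The *support* of $X\in F^E$ is $\underline X=\{e:X(e)\ne0\}$. A formal sum of vectors is *null* if each of its coordinates is null. Thus the relation $X\in Y_1\boxplus\dots\boxplus Y_k$ of [A] says that $X-\sum_j Y_j$ is null. We call $X$ a *linear combination* of the $Y_j$ if $X-\sum_j\alpha_jY_j$ is null for some $\alpha_j\in F$.

Write $X\perp Y$ if $X\cdot Y=\sum_eX(e)Y(e)^c$ is null. This relation is symmetric. For $S\subseteq F^E$, let $S^\perp$ be the set of vectors orthogonal to every member of $S$. Let $\operatorname{Min}S$ be the set of members of $S\setminus\{\mathbf 0\}$ of minimal support. We call $S$ a *cone* if $GS=S$.

**Circuit sets.** Let $\mathcal C\subseteq F^E$, and let $U$ be a union of supports of members of $\mathcal C$. Its *height* $h(U)$ is the greatest length $m$ of a chain $\emptyset=U_0\subsetneq\dots\subsetneq U_m=U$ of such unions. We call $\mathcal C$ a *circuit set* if it satisfies three axioms.

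- **(C1)** $\mathcal C$ is a cone and $\mathbf 0\notin\mathcal C$.
- **(C2)** If $X,Y\in\mathcal C$ and $\underline X\subseteq\underline Y$, then $X\in GY$.
- **(C3)** *Strong modular elimination.* Let $X,X_1,\dots,X_k\in\mathcal C$. Suppose that the union of their supports has height $k+1$ and that $\underline X\not\subseteq\bigcup_j\underline{X_j}$. Let $e_1,\dots,e_k$ satisfy $X_j(e_j)=-X(e_j)\neq0$ and $X_l(e_j)=0$ for $l\ne j$. Then some $Z\in\mathcal C$ vanishes at $e_1,\dots,e_k$ and makes $X+\sum_jX_j-Z$ null.

A *strong $F$-matroid* $\mathcal M$ is given by a circuit set $\mathcal C=\mathcal C(\mathcal M)$. Put $\mathcal C^*=\operatorname{Min}(\mathcal C^\perp)$. The cocircuits, covectors and vectors of $\mathcal M$ are
$$\mathcal C^*(\mathcal M)=\mathcal C^*,\qquad \mathcal V^*(\mathcal M)=\mathcal C^\perp,\qquad\mathcal V(\mathcal M)=(\mathcal C^*)^\perp .$$

**Vector sets.** A *transversal* of $S\subseteq F^E$ is a subset of $E$ that meets the support of every nonzero member of $S$. A *support basis* is a minimal transversal. A *nearly reduced row-echelon form* for $S$ is a family $(Y_j)_{j\in B}$ in $S$ such that $B$ is a support basis and $\underline{Y_j}\cap B=\{j\}$ for each $j$. A set $\mathcal W\subseteq F^E$ is a *vector set* if it consists of exactly those vectors that are linear combinations of every nearly reduced row-echelon form for $\mathcal W$.

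**Theorem.** *Let $F$ be any tract.*

1. *If $\mathcal M$ is a strong $F$-matroid, then $\mathcal V(\mathcal M)$ and $\mathcal V^*(\mathcal M)$ are vector sets, and*
$$\mathcal C^*(\mathcal M)=\operatorname{Min}\mathcal V^*(\mathcal M),\qquad \mathcal C(\mathcal M)=\operatorname{Min}\big(\mathcal V^*(\mathcal M)^\perp\big).$$
2. *Every vector set is $\mathcal V^*(\mathcal M)$ for a unique strong $F$-matroid $\mathcal M$.*
3. *If $\mathcal C$ is a circuit set, then so is $\mathcal C^*$, and $\mathcal C^{**}=\mathcal C$.*

## 2. Previous proofs and what is new

Parts 1 and 2 are Anderson's theorem [A, Theorem 2.18]. Part 3 is the circuit form of the duality theorem of Baker and Bowler [BB].

Anderson's proof is the simplest earlier one that I know, and it is the one cited in recent work such as [KL]. It combines about a dozen auxiliary statements with three outside inputs.

- It assumes part 3. Baker and Bowler derive this from their cryptomorphisms between circuits, Grassmann–Plücker functions and dual pairs, whose proofs are long and refer in several places to [AD].
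- It assumes that the supports of $\mathcal C$ and $\mathcal C^*$ are the circuits and cocircuits of a matroid. This rests on [BB] and on Delucchi's modular elimination theorem [D].
- It uses classical results on bases, fundamental circuits and circuit–cocircuit intersections.

Jin and Kim [JK, §4.5] extend the correspondence to orthogonal matroids. Their proof likewise passes through an underlying orthogonal matroid.

What is new here is the proof, which needs none of these inputs. There are three main changes.

- Lemma 3 finds all the echelon forms of $\mathcal C^\perp$ by a single pivot argument, with no prior knowledge of a dual. The vector axiom for $\mathcal C^\perp$ and the duality theorem both follow from it.
- A short induction, Step 2 of Lemma 2, replaces the underlying matroid.
- The formula for $\mathcal C(\mathcal M)$ follows from two inclusions. In [A] it requires a coordinate computation and a separate matroid argument.

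Several ingredients come from the earlier work, and all are proved again below. Section 3 collects elementary observations from [A, §2]. In particular, identity (1) is the classical relation between $(I\mid A)$ and $(-A^{\mathsf T}\mid I)$, which appears for the fundamental circuits of a given $F$-matroid in [A, Lemma 2.16]. Lemma 1 is a shortened form of [A, Lemmas 3.2–3.4]. Pivoting a support basis appears in [A, Lemma 2.13]. The statement of Lemma 2 is essentially the linear-span form of the Baker–Bowler circuit axioms, recalled in [JK, §2.3].

## 3. Frames

A *frame on* $B\subseteq E$ is a family $R=(R_j)_{j\in B}$ in $F^E$ with $R_j(k)=\delta_{jk}$ for all $j,k\in B$. We call the $R_j$ its *rows*, and write $\langle R\rangle$ for the set of their linear combinations. The *dual frame* $R^*$ is the frame on $E\setminus B$ given by
$$R^*_e(j)=-R_j(e)^c\qquad(e\notin B,\ j\in B).$$
Clearly $R^{**}=R$.

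The sum $X-\sum_j\alpha_jR_j$ is null at a coordinate $j\in B$ exactly when $\alpha_j=X(j)$. With these coefficients, its coordinate at $e\notin B$ is $X(e)-\sum_jX(j)R_j(e)=X\cdot R_e^*$. Hence
$$\langle R\rangle=\Big\{X:\ X-\sum_{j\in B}X(j)R_j\text{ is null}\Big\}=(R^*)^\perp. \tag{1}$$
In particular, for $X\in\langle R\rangle$,
$$\underline X\cap B=\emptyset\ \Rightarrow\ X=\mathbf 0,\qquad\qquad \underline X\cap B=\{j\}\ \Rightarrow\ X=X(j)R_j. \tag{2}$$

Let $S$ be a cone. A *frame of $S$* is a frame on a transversal of $S$ whose rows lie in $S$. Write $\operatorname{Fr}(S)$ for the set of these frames.

The sets that carry a frame of $S$ are exactly the support bases of $S$. Indeed, a transversal $B$ is minimal exactly when each $j\in B$ admits a member $Y\in S$ with $\underline Y\cap B=\{j\}$, and such a $Y$ can be scaled so that $Y(j)=1$.

The linear combinations of any family form a cone, so every vector set is a cone. The nearly reduced row-echelon forms for a cone are its frames with the rows rescaled, and rescaling does not change the set of linear combinations. Therefore
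$$\mathcal W\text{ is a vector set}\iff \mathcal W\text{ is a cone and }\ \mathcal W=\bigcap_{R\in\operatorname{Fr}(\mathcal W)}\langle R\rangle. \tag{3}$$

Call a cone $S$ *coherent* if $S\subseteq\langle R\rangle$ for every $R\in\operatorname{Fr}(S)$. By (3), every vector set is coherent.

## 4. Three lemmas

**Lemma 1.** *Let $S$ be a coherent cone and let $\mathcal D=\operatorname{Min}S$. Then $\mathcal D$ consists of the nonzero multiples of the rows of the frames of $S$. Moreover $\operatorname{Fr}(\mathcal D)=\operatorname{Fr}(S)$, and $\mathcal D$ is a circuit set.*

*Proof.* Let $R_j$ be a row of a frame of $S$. By (2), every nonzero $X\in S$ with $\underline X\subseteq\underline{R_j}$ is a multiple of $R_j$. Hence $GR_j\subseteq\mathcal D$.

Conversely, let $X\in\mathcal D$ and $j\in\underline X$. By minimality of $\underline X$, the set $(E\setminus\underline X)\cup\{j\}$ is a transversal of $S$. Take a frame $R$ of $S$ on a support basis $B$ inside this set. Then $\underline X\cap B=\{j\}$, so $X=X(j)R_j$ by (2).

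These two paragraphs prove the first assertion and (C2). Axiom (C1) is clear. The cones $S$ and $\mathcal D$ have the same transversals, so by the first assertion they have the same frames.

For (C3), take $X,X_j,e_j$ as in that axiom, and let $U$ be the union of the supports. Choose $f\in\underline X\setminus\bigcup_j\underline{X_j}$ and put $I=\{e_1,\dots,e_k,f\}$. Suppose that some $Y\in\mathcal D$ had support in $U\setminus I$. Starting from $\emptyset$, adjoin the supports of $Y,X_1,\dots,X_k,X$ in turn. The steps after the first bring in $e_1,\dots,e_k,f$ respectively, so $h(U)\ge k+2$, a contradiction.

Thus $(E\setminus U)\cup I$ is a transversal. Take a frame $R$ of $S$ on a support basis $B$ inside it. Then $\underline{X_j}\cap B=\{e_j\}$, so $X_j=-X(e_j)R_{e_j}$ by (2). Put $Z=X(f)R_f$ if $f\in B$, and $Z=\mathbf 0$ otherwise. Since $X\in\langle R\rangle$ and $\underline X\cap B\subseteq I$, identity (1) says that $X+\sum_jX_j-Z$ is null. Its coordinate at $f$ gives $Z(f)=X(f)\neq0$. Hence $f\in B$, so $Z$ lies in $\mathcal D$ and vanishes at every $e_j$. $\square$

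**Lemma 2.** *Every circuit set $\mathcal C$ is coherent.*

*Proof.* In this proof a "support" is the support of a member of $\mathcal C$, and $U$ denotes a union of supports.

*Step 1. Let $R$ be a frame on any set $T\subseteq E$, with rows in $\mathcal C$. Let $X\in\mathcal C$ satisfy $\underline X\not\subseteq\bigcup_t\underline{R_t}$. Suppose that $\underline X$ and all the $\underline{R_t}$ lie in $U$, and that $h(U)\le|T|+1$. Then there is $Z\in\mathcal C$ such that*
$$\underline Z\subseteq U\setminus T\qquad\text{and}\qquad X-\sum_{t\in T}X(t)R_t-Z\ \text{ is null}. \tag{4}$$

Let $J=T\cap\underline X$. If $J=\emptyset$, take $Z=X$. Otherwise, starting from $\emptyset$, adjoin one at a time the supports of the $R_t$ with $t\in J$, then that of $X$, then those of the remaining $R_t$. Every step enlarges the union, since $R_t$ brings in $t$ and $X$ brings in a new element by hypothesis.

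This chain has length $|T|+1\geq h(U)$, so no initial part of it can be replaced by a longer chain. Hence $\underline X\cup\bigcup_{t\in J}\underline{R_t}$ has height $|J|+1$. Apply (C3) with $X_t=-X(t)R_t$ and $e_t=t$ for $t\in J$. We obtain $Z\in\mathcal C$ that vanishes on $J$ and makes the sum in (4) null. At a coordinate $e$ in $T\setminus J$ or outside $U$, that sum is just $-Z(e)$. So $Z$ vanishes there too.

*Step 2. If $T$ meets every support contained in $U$, then $|T|\ge h(U)$.*

We use induction on $m=h(U)$, the case $m=0$ being trivial. Take a union of supports $U'\subsetneq U$ of height $m-1$, and let $\mathcal C'=\{Y\in\mathcal C:\underline Y\subseteq U'\}$. By induction, every transversal of $\mathcal C'$ has at least $m-1$ elements.

Suppose that $|T|<m$. Then $T$ is a support basis of $\mathcal C'$ of size $m-1$, so it carries a frame $R$ of $\mathcal C'$. Choose $X\in\mathcal C$ whose support lies in $U$ but not in $U'$. Step 1 gives a support inside $U\setminus T$, a contradiction.

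*Step 3. If $R$ is a frame of $\mathcal C$ on $B$ and $X\in\mathcal C$, then $X\in\langle R\rangle$.*

Choose $f\in\underline X\cap B$. By Step 2, the union $U$ of all supports has height at most $|B|$. So Step 1 applies to the rows indexed by $T=B\setminus\{f\}$, and gives $Z$ satisfying (4). The coordinate of (4) at $f$ gives $Z(f)=X(f)$.

The union $\underline Z\cup\underline{R_f}$ meets the transversal $B$ only in $f$, so every support inside it contains $f$. By Step 2 it has height at most $1$, which forces $\underline Z=\underline{R_f}$. By (C2), $Z=X(f)R_f$. Now (4) says that $X\in\langle R\rangle$. $\square$

**Lemma 3.** *If $\mathcal C$ is a circuit set, then $\operatorname{Fr}(\mathcal C^\perp)=\{R^*:R\in\operatorname{Fr}(\mathcal C)\}$, and $\mathcal C^\perp$ is a vector set.*

*Proof.* By (C1) and (C2) we have $\mathcal C=\operatorname{Min}\mathcal C$. So by Lemmas 1 and 2, $\mathcal C$ consists of the nonzero multiples of the rows of its frames. Applying (1) to the dual frames, we find that the cone $\mathcal W=\mathcal C^\perp$ satisfies
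$$\mathcal W=\bigcap_{R\in\operatorname{Fr}(\mathcal C)}R^\perp=\bigcap_{R\in\operatorname{Fr}(\mathcal C)}\langle R^*\rangle. \tag{5}$$
By (3), it is therefore enough to prove the first assertion.

Let $R$ be a frame of $\mathcal C$ on $B$. Since $\mathcal C\subseteq\langle R\rangle=(R^*)^\perp$, the rows of $R^*$ lie in $\mathcal W$. By (5) we have $\mathcal W\subseteq\langle R^*\rangle$. So (2) shows that $E\setminus B$ is a transversal of $\mathcal W$, and that $R^*$ is the unique frame of $\mathcal W$ on $E\setminus B$.

It remains to show that every support basis $T$ of $\mathcal W$ is the complement of a support basis of $\mathcal C$. Choose a support basis $B$ of $\mathcal C$ with $|B\cap T|$ as small as possible, and a frame $R$ of $\mathcal C$ on $B$.

Suppose that some $e$ lies outside $B\cup T$. The transversal $T$ meets $\underline{R_e^*}\subseteq B\cup\{e\}$, so there is $j\in B\cap T$ with $R_j(e)\ne0$. By (2), every member of $\mathcal C$ that vanishes on $B\setminus\{j\}$ is a nonzero multiple of $R_j$, and hence is nonzero at $e$. So $(B\setminus\{j\})\cup\{e\}$ is a transversal of $\mathcal C$. Any support basis inside it meets $T$ in fewer elements than $B$ does, a contradiction.

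Thus $E\setminus B\subseteq T$. Since $E\setminus B$ is a transversal of $\mathcal W$ and $T$ is a minimal one, they are equal. $\square$

## 5. Proof of the theorem

Let $\mathcal C$ be a circuit set. By Lemma 3, $\mathcal C^\perp$ is a vector set. By Lemma 1, $\mathcal C^*=\operatorname{Min}(\mathcal C^\perp)$ is then a circuit set, and
$$\operatorname{Fr}(\mathcal C^*)=\operatorname{Fr}(\mathcal C^\perp)=\{R^*:R\in\operatorname{Fr}(\mathcal C)\}. \tag{6}$$
The same reasoning applied to $\mathcal C^*$ shows that $(\mathcal C^*)^\perp$ is a vector set, and that $\mathcal C^{**}$ is a circuit set with the same frames as $\mathcal C$. A circuit set consists of the nonzero multiples of the rows of its frames, so $\mathcal C^{**}=\mathcal C$. This proves part 3 and the first assertion of part 1.

The first formula in part 1 is the definition of $\mathcal C^*$. For the second, note that
$$\operatorname{Min}\big((\mathcal C^*)^\perp\big)=\mathcal C\ \subseteq\ (\mathcal C^\perp)^\perp\ \subseteq\ (\mathcal C^*)^\perp .$$
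Whenever $\operatorname{Min}S\subseteq S'\subseteq S$, we have $\operatorname{Min}S'=\operatorname{Min}S$, because the support of every nonzero member of $S$ contains the support of a member of $\operatorname{Min}S$. Hence $\operatorname{Min}\big((\mathcal C^\perp)^\perp\big)=\mathcal C$. This completes part 1.

Finally, let $\mathcal W$ be a vector set. By Lemma 1, $\mathcal D=\operatorname{Min}\mathcal W$ is a circuit set with $\operatorname{Fr}(\mathcal D)=\operatorname{Fr}(\mathcal W)$. By part 3, $\mathcal C=\mathcal D^*$ is a circuit set with $\mathcal C^*=\mathcal D$. By (6), the vector sets $\mathcal C^\perp$ and $\mathcal W$ have the same frames, so they are equal by (3). Uniqueness holds because part 1 forces $\mathcal C=\operatorname{Min}(\mathcal W^\perp)$. This proves part 2. $\blacksquare$
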